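\documentclass[10pt]{article}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\gap}{gap}

\newtheorem{lemma}{\indent Lemma}
\newtheorem{proposition}{\indent Proposition}
\newtheorem{theorem}{\indent Theorem}
\newtheorem{corollary}{\indent Corollary}
\newenvironment{myproof}[1][Proof]{\begin{proof}[\indent #1]}{\end{proof}}

\begin{document}

\title{\textbf{Sums of Connected Figures}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract} Bobkov, Madiman, and Wang conjectured that the Minkowski averages $(A + \cdots + A)/k$ of a compact set never lose volume as $k$ grows. More generally, they conjectured a fractional form of the Brunn--Minkowski inequality. We prove both statements for all connected compact sets in the plane. We show, furthermore, that the area by which the $k$-th average falls short of its convex hull does not increase even after we multiply it by $k$. This is best possible. The proof rests on the fact that suitably placed translation copies of connected figures are forced to cross. \end{abstract}

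\section{Introduction} \label{intro}

The \emph{sum} of two sets $A$ and $B$ in the plane is the set $A + B$ of all points $a + b$ with $a \in A$ and $b \in B$. We write $A[k]$ for the sum of $k$ copies of $A$, and we call $A(k) = A[k]/k$ the $k$-th \emph{average} of $A$. All of our summands will be nonempty and compact. We denote area by $|A|$, and we define the \emph{gap} of $A$ by \[\gap A = |\conv A| - |A|.\]

The averages of $A$ all have the same convex hull as $A$, and by the Shapley--Folkman--Starr theorem \cite{St} they converge to it. For example, let $L$ be the union of the two segments which join the origin to $(1, 0)$ and $(0, 1)$. Then $L(k)$ is a staircase inscribed in the triangle $\conv L$. These staircases are not nested: the point $(1/2, 1/2)$ belongs to $L(2)$ but not to $L(3)$. Even so, their areas $0$, $1/4$, $1/3$, $3/8$, $\ldots$ increase steadily.

Must this always happen? Bobkov, Madiman, and Wang \cite{BMW} conjectured in 2011 that the volume of $A(k)$ is nondecreasing in $k$ for every compact set $A$ in $\mathbb{R}^d$. The step from $k = 1$ to $k = 2$ follows from the Brunn--Minkowski inequality, but the later steps are a different matter. Fradelizi, Madiman, Marsiglietti, and Zvavitch \cite{FMMZ1, FMMZ2} showed that the conjecture is true when $d = 1$ and false when $d \ge 12$.

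Fradelizi, L\'angi, and Zvavitch \cite{FLZ} then confirmed it for star-shaped sets in dimensions two and three. They also took up connected sets in the plane, and settled them under additional assumptions on the shape of the set and of its holes. To the best of our knowledge, the case of an arbitrary connected planar set has remained open. We resolve it, in a stronger form:

\begin{theorem} \label{ta} Let $A$ be a connected compact set in the plane. Then the sequence $k \cdot \gap A(k)$ is nonincreasing. In particular, $|A(k + 1)| \ge |A(k)|$ for all $k$, and the inequality is strict unless $|A(k)| = |\conv A|$. \end{theorem}

For the set $L$ above, $k \cdot \gap L(k)$ is a positive constant. So the factor $k$ cannot be replaced with anything that grows faster.

The full conjecture of \cite{BMW} allows the summands to be different. Let $N = \{1, 2, \ldots, n\}$. Given sets $A_1$, $A_2$, $\ldots$, $A_n$ and a nonempty subset $I$ of $N$, we write $A_I$ for the sum of the $A_i$ with $i \in I$. A \emph{fractional partition} of $N$ assigns a weight $\beta_I \ge 0$ to each such $I$ so that \[\sum_{I \ni i} \beta_I = 1 \quad \text{for all } i \in N.\] The conjecture says that the $d$-th root of the volume of $A_I$ is superadditive with respect to all fractional partitions. This is known for convex sets \cite{BMW} and on the real line \cite{BM}, and it fails when $d \ge 7$ \cite{FLZ}. We will show that it holds for connected sets in the plane:

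\begin{theorem} \label{tb} Let $A_1$, $A_2$, $\ldots$, $A_n$ be connected compact sets in the plane. Then, for every fractional partition $\beta$ of $N$, \[|A_N|^{1/2} \ge \sum_I \beta_I |A_I|^{1/2}.\] \end{theorem}

We are not aware of an earlier proof of Theorem \ref{tb} even for star-shaped sets. On the other hand, neither theorem says anything about general disconnected sets, and we do not settle the two conjectures for those.

Both theorems come from a single inequality: For connected planar sets, the gap is fractionally \emph{sub}additive. Its simplest instance reads $\gap(A + B) \le \gap A + \gap B$. So, although the convex hull of a sum has more area than the convex hulls of the summands put together, none of this extra area goes missing from the sum.

The idea comes from Beluhov's work on forced chords \cite{B}, which continues the line of the universal chord theorem \cite{H}. There, one proves that a vector is a difference of two points of a connected figure by laying out a few translation copies of the figure so that two paths inside them have to cross. We lay out translation copies along the entire boundary of the convex hull of a sum, and we keep track of the forced crossings by means of winding numbers. This tells us exactly where the points missing from the sum can be.

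Two other ingredients have precedents as well. Letting one summand vary while the rest are held at extreme points is the device of Gyarmati, Matolcsi, and Ruzsa \cite{GMR}, which underlies the one-dimensional results cited above. The use of winding numbers to describe sums of polygons goes back to Guibas, Ramshaw, and Stolfi \cite{GRS}.

Here is the plan of the paper. In Section \ref{pocket-i}, we attach a ``pocket'' to each side of the convex hull of a connected figure. In Section \ref{pocket-ii}, we show that translation copies of these pockets cover the missing part of a sum exactly once. Section \ref{ineq} turns this into the gap inequality, and Section \ref{area} derives Theorems \ref{ta} and \ref{tb} from it. Section \ref{example} gives some examples, and Section \ref{further} lists a few open questions.

\section{Pockets I} \label{pocket-i}

As in \cite{B}, by a \emph{figure} we mean a finite union of points, closed segments, and closed polygons. All paths below are polygonal, and an \emph{arc} is a path which does not meet itself. Any two distinct points of a connected figure are joined by an arc within it.

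Given a closed path $\lambda$ and a point $x$ not on it, we write $w(\lambda, x)$ for the winding number of $\lambda$ about $x$. We need only the following standard facts. The winding number is locally constant in $x$. It is a sum of contributions from the oriented segments of $\lambda$, and reversing a segment changes the sign of its contribution. It vanishes if $\lambda$ can be contracted to a point within some set which does not contain $x$. Finally, if $\lambda$ is a simple closed polygon, then the winding number is $0$ outside of it and is the same constant $\pm 1$ everywhere inside of it.

Let $F$ be a connected figure with nonempty interior and let $K = \conv F$. Then $K$ is a convex polygon, and all of its vertices belong to $F$. We orient its sides counterclockwise.

Fix a tree $T \subseteq F$, made up of finitely many segments, which contains all vertices of $K$. (To construct one, begin with a single vertex. As long as some vertex is missing, join it to the current tree by an arc in $F$, cut short at the first point where it meets that tree.)

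Consider a side $e$ of $K$, directed from $p$ to $q$. Let $\kappa_e$ be the unique arc in $T$ from $p$ to $q$. Let also $\lambda_e$ be the closed path which goes from $p$ to $q$ along $e$ and then returns along $\kappa_e$.

\begin{lemma} \label{zo} For every point $x$ not on $\lambda_e$, the winding number $w(\lambda_e, x)$ is either $0$ or $1$. \end{lemma}

\begin{myproof} Since $\lambda_e$ lies in the convex set $K$, its winding number vanishes outside of $K$. By local constancy, it also vanishes at all boundary points of $K$ which are not on $\lambda_e$. We are left to consider the interior of $K$.

The arc $\kappa_e$ might touch $e$, and so $\lambda_e$ need not be simple. To get around this, choose a point $s$ strictly on the other side of line $pq$ from $K$. Let $\tau$ be the counterclockwise triangle $p \to s \to q \to p$. Let also $\sigma$ be the closed path which follows $p \to s \to q$ and then returns along $\kappa_e$. The broken line $p \to s \to q$ meets $K$ only at its ends, and so $\sigma$ is a simple closed polygon. Furthermore, \[w(\sigma, x) = w(\tau, x) + w(\lambda_e, x)\] for all $x$ not on $\tau$ or $\lambda_e$, because the two traversals of $e$ cancel out.

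Inside of $\tau$, the right-hand side equals $1 + 0$. Hence, the only values of $w(\sigma, x)$ are $0$ and $1$. In the interior of $K$, we have $w(\tau, x) = 0$, and so $w(\lambda_e, x) = w(\sigma, x)$. \end{myproof}

We define the \emph{pocket} $P_e$ of $e$ to be the set of all points $x$ not on $\lambda_e$ with $w(\lambda_e, x) = 1$. It is a bounded open set, possibly empty. Notice that the pockets are defined in terms of the tree $T$. They may well overlap with the rest of $F$.

\section{Pockets II} \label{pocket-ii}

Now let $F_1$, $F_2$, $\ldots$, $F_n$ be connected figures with nonempty interiors. For each $i$, let $K_i = \conv F_i$, and fix a tree $T_i \subseteq F_i$ as in Section \ref{pocket-i}. This determines an arc $\kappa_e$ and a pocket $P_e$ for every side $e$ of every $K_i$. We regard sides of $K_i$ and $K_j$ as distinct whenever $i \neq j$, even if they happen to coincide as segments.

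We begin with the crossing argument, in the form in which we are going to use it.

\begin{lemma} \label{cross} Suppose that, for each $i \in I$, a point travels along a closed path within $T_i$. Let $\Gamma$ be the closed path traced out by the sum of these points. Then $w(\Gamma, x) = 0$ for all $x \notin F_I$. \end{lemma}

\begin{myproof} Each tree can be contracted to a point within itself. Carry out all of these contractions simultaneously. Their sum contracts $\Gamma$ to a point within $T_I \subseteq F_I$. \end{myproof}

For example, take two arcs $\kappa'$ and $\kappa''$. Two translation copies of $\kappa'$ and two of $-\kappa''$ fit together into a curvilinear parallelogram. If this parallelogram winds about $x$, then $x \in \kappa' - \kappa''$, and so $\kappa'$ is forced to meet $\kappa'' + x$. Crossings of this kind drive the chord lemmas of \cite{B}. The advantage of Lemma \ref{cross} is that it can deal with any number of arcs at once.

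We go on to arrange our arcs along the boundary of $K_I = \conv F_I$.

List all sides of all of the polygons $K_i$ in a single sequence, in nondecreasing order of the angle in $[0; 2\pi)$ which their direction makes with the positive horizontal axis. Ties are broken arbitrarily, but once and for all. Put a marker on each polygon, at the initial vertex of its first side in the list. Then read the list from beginning to end. When we reach a side $e$ of $K_i$, the marker on $K_i$ moves along $e$ and the other markers stand still. So each marker goes once around its polygon. For $j \neq i$, let $v_j(e)$ be the vertex of $K_j$ where the $j$-th marker stands during this move.

Given a side $e$ of $K_i$ and a set $I \ni i$, define \[z_I(e) = \sum_{j \in I \setminus \{i\}} v_j(e).\] We denote by $E_I$ the set of all sides of the polygons $K_i$ with $i \in I$.

The segments $e + z_I(e)$ with $e \in E_I$, taken in the order of our list, go once counterclockwise around the boundary of $K_I$. This is the usual construction of a sum of convex polygons. (Indeed, these segments form the closed path traced out by the sum of the markers with indices in $I$. Its direction turns monotonically through one full revolution. Furthermore, each $v_j(e)$ maximises the outer normal of $e$ over $K_j$, and so $e + z_I(e)$ lies on the boundary of $K_I$.)

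\begin{proposition} \label{tile} Let $x$ be a point which is neither in $F_I$ nor on the boundary of $K_I$. If $x \in K_I$, then $x$ belongs to exactly one of the sets $P_e + z_I(e)$ with $e \in E_I$. Otherwise, it belongs to none of them. \end{proposition}

\begin{myproof} Repeat the tour of the markers, but this time let the moving marker follow $\kappa_e$ instead of $e$. Then the $i$-th marker travels along a closed path within $T_i$. The sum of the markers with indices in $I$ traces out a closed path $\Gamma$ made up of the arcs $\kappa_e + z_I(e)$ with $e \in E_I$. By Lemma \ref{cross}, we get that $w(\Gamma, x) = 0$.

The segments $e + z_I(e)$ lie on the boundary $\partial K_I$ and the arcs $\kappa_e + z_I(e)$ lie in $F_I$. Hence, $x$ is not on any of the closed paths $\lambda_e + z_I(e)$. Taken together, these paths traverse $\partial K_I$ forwards and $\Gamma$ backwards. Therefore, \[\sum_{e \in E_I} w(\lambda_e + z_I(e), x) = w(\partial K_I, x) - w(\Gamma, x) = w(\partial K_I, x).\]

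The right-hand side is $1$ if $x \in K_I$ and $0$ otherwise. By Lemma \ref{zo}, the left-hand side counts the sides $e \in E_I$ such that $x \in P_e + z_I(e)$. \end{myproof}

The translated pockets can overlap with each other, and they need not cover $K_I$. What Proposition \ref{tile} tells us is that, apart from the boundary of $K_I$, all such defects occur within $F_I$, where they have no effect on the gap.

\section{The Gap Inequality} \label{ineq}

We are now in a position to compare the gaps of different sums.

\begin{proposition} \label{sub} Let $A_1$, $A_2$, $\ldots$, $A_n$ be connected compact sets in the plane. Then, for every fractional partition $\beta$ of $N$, \[\gap A_N \le \sum_I \beta_I \gap A_I.\] \end{proposition}

\begin{myproof} Suppose first that the sets are figures $F_1$, $F_2$, $\ldots$, $F_n$ with nonempty interiors, and keep the notations of Section \ref{pocket-ii}. For each $e \in E_I$, let \[g_I(e) = \big|(P_e + z_I(e)) \setminus F_I\big| = \big|P_e \setminus (F_I - z_I(e))\big|.\] Since the boundary of $K_I$ has zero area, Proposition \ref{tile} gives us \begin{equation} \label{split} \gap F_I = \sum_{e \in E_I} g_I(e). \end{equation}

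We claim that $g_I(e) \ge g_N(e)$ for all $e \in E_I$. Indeed, $z_N(e) - z_I(e)$ is the sum of the points $v_j(e) \in F_j$ over all $j \notin I$. So $F_I + z_N(e) - z_I(e) \subseteq F_N$. Equivalently, \[F_I - z_I(e) \subseteq F_N - z_N(e).\] Thus every point of $P_e$ which is covered in the sum over $I$ is covered in the sum over $N$ as well, and the claim follows.

A side $e$ of $K_i$ belongs to $E_I$ precisely when $i \in I$, and the weights of these sets $I$ add up to $1$. Hence, by (\ref{split}), \[\sum_I \beta_I \gap F_I = \sum_{i \in N} \sum_{e \in E_{\{i\}}} \sum_{I \ni i} \beta_I g_I(e) \ge \sum_{i \in N} \sum_{e \in E_{\{i\}}} g_N(e) = \gap F_N.\]

We move on to arbitrary connected compact sets. For each positive integer $m$, let $F_i^m$ be the union of all closed squares of the grid with mesh $2^{-m}$ which meet $A_i$. This is a figure with nonempty interior. It is connected because it contains the connected set $A_i$ and each one of its squares meets $A_i$. Furthermore, $F_i^{m + 1} \subseteq F_i^m$, and every point of $F_i^m$ is within a distance of $2^{1 - m}$ from $A_i$.

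Fix $I$. The compact sets $F_I^m$ decrease as $m$ grows, contain $A_I$, and lie within a distance of $n2^{1 - m}$ from it. So their intersection is $A_I$. In the same way, the sets $\conv F_I^m$ decrease to $\conv A_I$. By the continuity of measure, we get that $\gap F_I^m \to \gap A_I$. The inequality for the sets $A_i$ now follows by passing to the limit. \end{myproof}

The connectedness assumption can be relaxed a little. Suppose only that each compact set $A_i$ contains a connected compact set $C_i$ with the same convex hull. Form the grid figures around $C_i$ instead of $A_i$, choose the trees within these figures, and let $F_i^m$ be the union of $A_i$ and the $m$-th figure. The proof goes through unchanged, as it uses nothing about $F_i$ beyond its compactness and the inclusions $T_i \subseteq F_i \subseteq K_i$. So Proposition \ref{sub} holds for such sets, and by the next section so do Theorems \ref{ta} and \ref{tb}.

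\section{Areas of Sums} \label{area}

We begin with Theorem \ref{ta}. Set $n = k + 1$ and let all of the summands be equal to $A$. Give weight $1/k$ to each $k$-element subset of $N$ and weight $0$ to all other subsets. This is a fractional partition, and so Proposition \ref{sub} yields \[\gap A[k + 1] \le \frac{k + 1}{k} \gap A[k].\]

Since $\gap A[k] = k^2 \gap A(k)$, this is the same as \[(k + 1) \gap A(k + 1) \le k \gap A(k).\] In particular, the gap of $A(k)$ is nonincreasing, and it decreases strictly whenever it is positive. As $|A(k)| = |\conv A| - \gap A(k)$, Theorem \ref{ta} is proved.

For Theorem \ref{tb}, let $K_i = \conv A_i$, so that $K_I = \conv A_I$. Put $a_I = |A_I|^{1/2}$ and $c_I = |K_I|^{1/2}$. If $c_N = 0$, then all of our areas vanish and there is nothing to prove. Suppose, then, that $c_N > 0$.

Since $A_N$ contains a translation copy of $A_I$, we have $a_I \le a_N$. Similarly, $c_I \le c_N$. Also, of course, $a_I \le c_I$. By Proposition \ref{sub}, \[(c_N - a_N)(c_N + a_N) \le \sum_I \beta_I (c_I - a_I)(c_I + a_I) \le (c_N + a_N) \sum_I \beta_I (c_I - a_I).\] After we divide by $c_N + a_N$ and rearrange, this becomes \begin{equation} \label{surplus} a_N - \sum_I \beta_I a_I \ge c_N - \sum_I \beta_I c_I. \end{equation}

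It remains to see that the right-hand side is nonnegative. This is the convex case of the conjecture \cite{BMW}, and we recall its short proof. Every convex set $K$ satisfies $sK + tK = (s + t)K$ for all $s, t \ge 0$. Hence, $\sum_I \beta_I K_I = K_N$. The Brunn--Minkowski inequality (see, for example, \cite{Sch}) states that $|X + Y|^{1/2} \ge |X|^{1/2} + |Y|^{1/2}$ for nonempty compact convex sets $X$ and $Y$ in the plane. By repeated application of it, $c_N \ge \sum_I \beta_I c_I$. Theorem \ref{tb} follows.

Notice that (\ref{surplus}) says somewhat more: Connected sets satisfy the fractional inequality with at least as much room to spare as their convex hulls do.

Proposition \ref{sub} also has something to say about the problem that inspired its proof. The chords of $A$ form the set $A - A$. The results of \cite{B} show that certain individual vectors must belong to this set. We can add a lower bound for its total area.

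\begin{corollary} \label{chord} Let $A$ be a connected compact set in the plane, with convex hull $K$. Then $|A - A| \ge |K - K| - 2|K| + 2|A|$. \end{corollary}

\begin{myproof} Apply Proposition \ref{sub} to $A$ and $-A$, with weight $1$ on each singleton. \end{myproof}

\section{Examples} \label{example}

We return to the set $L$ of the introduction. Its $k$-fold sum is the union of the rectangles $[0; i] \times [0; j]$ over all nonnegative integers $i$ and $j$ with $i + j = k$. So $|L[k]| = k(k - 1)/2$ and $\gap L[k] = k/2$. The missing part consists of $k$ copies of the triangle $\conv L$ lined up along the hypotenuse, and these are exactly the translated pockets of Proposition \ref{tile}.

It follows that $k \cdot \gap L(k) = 1/2$ for all $k$, and so the first assertion of Theorem \ref{ta} is tight at every step. Furthermore, every fractional partition satisfies $\sum_I \beta_I \cdot \#I = n$. Hence, when all summands are equal to $L$, Proposition \ref{sub} holds with equality for every $\beta$. Corollary \ref{chord} is attained by $L$ as well. The set $L - L$ consists of two unit squares, whereas $|K - K| = 3$ and $|K| = 1/2$.

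Some connectedness assumption is necessary in Proposition \ref{sub}. If $A$ consists of the three vertices of a triangle, then $\gap A[k] = k^2 \gap A$, and so already $\gap(A + A) > 2 \gap A$.

The restriction to the plane is necessary, too. Let $A$ be the union of the three segments which join the origin of $\mathbb{R}^3$ to the standard basis vectors. Then $A[k]$ is the union of the boxes $[0; i] \times [0; j] \times [0; \ell]$ with $i + j + \ell = k$, and its volume is $\binom{k}{3}$. The volume missing from its convex hull is $(3k^2 - 2k)/6$. This equals $1/6$ when $k = 1$ and $8/6$ when $k = 2$.

Neither example contradicts the conjectures of \cite{BMW}. They show only that the stronger gap inequality is special to connected sets in the plane.

\section{Further Work} \label{further}

The main question which our argument leaves unanswered is whether $|A(k)|$ is nondecreasing for all compact sets in the plane. This is equivalent to the bound \[\gap A[k + 1] \le (1 + 1/k)^2 \gap A[k].\] For connected sets we obtained the factor $1 + 1/k$, while the three-point example shows that the square would be needed in general. So a proof for all compact sets would have to account for missing area throughout the convex hull of the sum, and not just along its boundary.

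What about connected sets in $\mathbb{R}^3$? Lemma \ref{cross} carries over, with closed surfaces in place of closed paths. However, the natural counterparts of our pockets are bounded in part by sums of two arcs. These surfaces can cross themselves, and we know of no substitute for Lemma \ref{zo} which would keep the multiplicities nonnegative.

Finally, Theorem \ref{ta} shows that the limit of $k \cdot \gap A(k)$ exists for every connected compact set $A$ in the plane. It lies between $0$ and $\gap A$, and it equals $\gap A$ for the set $L$. Is there a direct geometric description of this limit? For which other sets is it equal to $\gap A$?

\end{document}
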